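# Every periodic traveling wave of the regularized Boussinesq equation is unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronski, Hur and Wester found, by a formal short-wave expansion, that a periodic traveling wave of $u_{tt}-u_{xx}-u_{xxtt}-(u^2)_{xx}=0$ is spectrally unstable when an associated Lamé equation is in a spectral gap. We remove the gap hypothesis: every nonconstant periodic traveling wave is spectrally unstable, and is nonlinearly orbitally unstable to subharmonic perturbations. We also classify the spectrum at infinity rigorously for every smooth nonlinearity, including band edges and closed gaps.

## 1. Introduction

Let $u(x-ct)$ be a nonconstant traveling wave, of least period $T$, of

$$u_{tt}-u_{xx}-u_{xxtt}-(u^2)_{xx}=0. \tag{1.1}$$

Necessarily $c\ne0$. Put $Q=(1+2u)/c^2$. Two integrations show that $Q''-Q+\frac12Q^2$ is constant. After a translation, therefore,

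$$Q(x)=1+a^2\big(4+4m-12m\,\mathrm{sn}^2(ax\,|\,m)\big),\qquad a>0,\quad 0<m<1. \tag{1.2}$$

The parameters $a,m$ are those of [4].

Write $D=-i\partial_x$ and $\lambda=ic\nu$. Then $e^{\lambda t}\phi(x-ct)$ solves the linearized equation exactly when

$$(D-\nu)^2(1+D^2)\phi=D^2(Q\phi). \tag{1.3}$$

For $\xi\in\mathbb R$, call $\phi$ *$\xi$-Bloch* if $\phi(x+T)=e^{i\xi T}\phi(x)$. Let $\Sigma_\xi$ be the set of $\lambda\neq0$ for which (1.3) has a nonzero $\xi$-Bloch solution. The union $\Sigma=\bigcup_\xi\Sigma_\xi$ is the nonzero part of the spectrum studied in [4]. The wave is *spectrally unstable* if $\Sigma^u=\Sigma\cap\{\operatorname{Re}\lambda>0\}$ is nonempty.

### Previous results

The main theorem of Bronski, Hur and Wester [4, Theorem 2] concerns Hill's equation $y''+Qy=0$. If this equation is in a gap, then $\Sigma$ tends to infinity along two vertical lines off the imaginary axis, so the wave is unstable. If it is in a band, then $\Sigma$ tends to infinity along the imaginary axis, and stability is left undecided. The derivation is an asymptotic expansion without remainder estimates, and the edges of open gaps are not covered. For one wave in a band, the computations in [4] suggested spectral stability.

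Hur and Pandey [9] proved that small waves of (1.1) are modulationally stable, that is, have no unstable spectrum near $\lambda=0$. Hoefer and Vainchtein [8] recently studied the Whitham modulation equations for quadratic and cubic nonlinearities. They also observed short-wave instabilities numerically, including for modulationally stable waves. Angulo Pava, Banquet, Silva and Oliveira [2] gave sufficient conditions for co-periodic instability and applied them to the cubic equation. For small waves of general Hamiltonian equations, Deconinck and Trichtchenko [6] gave necessary conditions for instability away from the origin.

### New results

**Theorem 1.** *Let $u(x-ct)$ be any nonconstant periodic traveling wave of (1.1).*

1. *The wave is spectrally unstable. More precisely, $\Sigma^u$ is unbounded or accumulates at a nonzero point of the imaginary axis.*
2. *For every sufficiently large integer $N$, the wave is orbitally unstable in $H^1(\mathbb R/NT\mathbb Z)^2$. That is, there are $\varepsilon>0$ and arbitrarily small mean-zero perturbations of the data $(u,-cu')$ whose solutions reach distance $\varepsilon$ from the set of translates of $(u,-cu')$. If $\Sigma^u$ is unbounded, this holds for every $N\ge1$.*

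There is no restriction on amplitude, period, speed or mean. In particular, the apparently stable wave of [4, Figure 2, right] is unstable.

The second theorem allows any nonlinearity $f(u)$ in place of $u^2$, in which case $Q=(1+f'(u))/c^2$. Let $Y(\theta)$ be the monodromy matrix of $y''+\theta Qy=0$, and let $\Delta(\theta)=\operatorname{tr}Y(\theta)$. A *gap* is a component $(e_-,e_+)$ of the complement in $\mathbb R$ of the $L^2(\mathbb R)$ spectrum of $-\partial_x^2-Q$. We allow $e_-=-\infty$.

**Theorem 2.** *Let $Q\not\equiv0$ be real, smooth and $T$-periodic. Every $\Sigma_\xi$ is unbounded, and the following holds as $|\lambda|\to\infty$ in $\Sigma$.*

*(a) If $0$ lies in a gap and $\sigma>0$ is defined by $2\cosh\sigma T=|\Delta(1)|$, then*
$$|\operatorname{Re}\lambda|=|c|\sigma+O(|\lambda|^{-2}).$$

*(b) If $0$ is the upper edge $e_+$ of a gap, then $\Delta'(1)\ne0$ and*
$$|\operatorname{Re}\lambda|=\frac{c^2\sqrt{|\Delta'(1)|}}{T|\lambda|}+O(|\lambda|^{-2}).$$

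*(c) In all other cases, including lower edges and closed gaps, $\operatorname{Re}\lambda=0$ exactly once $|\lambda|$ is large.*

Part (a) proves the asymptotics of [4] with an error bound, and supplies a factor $|c|$ missing from the arXiv version of that paper. Part (b) is a new regime.

The Lamé operator $-\partial_x^2+12m\,\mathrm{sn}^2(x\,|\,m)$ has its first three finite gaps open and all others closed [3; 4, §2.4]. The second and third are

$$\big(4+4m,\ 2+5m+2\sqrt{1-m+4m^2}\big),\qquad \big(5+2m+2\sqrt{4-m+m^2},\ 5+5m+2\sqrt{4-7m+4m^2}\big). \tag{1.4}$$

Theorem 2 therefore shows that, for (1.1), $\Sigma^u$ is unbounded if and only if

$$a^{-2}\le m-2+2\sqrt{1-m+4m^2}$$

or

$$1-2m+2\sqrt{4-m+m^2}<a^{-2}\le1+m+2\sqrt{4-7m+4m^2}.$$

### Method

For real $\nu$, equation (1.3) says that a self-adjoint operator $M(\nu,\xi)$ has a kernel. We follow its eigenvalues $\mu_1\le\mu_2\le\cdots$, in the spirit of Kollár and Miller [11]. A counting argument (§6), together with estimates at high and low frequency (§3, §5), shows that stability would force $\mu_2=\mu_3=0$ for some $\nu>0$.

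The main step (§4) is that this never happens. It is a fourth-order analogue of the coexistence problem for Lamé's equation [10, 12]. Its proof combines continuation to a complex pole of $Q$ with log-concavity of the Fourier coefficients of $Q$. The use of such Fourier positivity in stability theory goes back to Albert [1] and, for periodic waves, to Angulo Pava and Natali [5].

## 2. Preliminaries

Put $\omega=2\pi/T$ and $p(k)=(k-\nu)^2(1+k^2)$. Let $L^2_\xi$ be the space of locally square integrable $\xi$-Bloch functions, with $\langle f,g\rangle=\frac1T\int_0^Tf\bar g$. Its elements are series $\sum_{k\in\Lambda}f_ke^{ikx}$, where $\Lambda=\xi+\omega\mathbb Z$.

Besides (1.3) we use the equations

$$p(D)\psi=QD^2\psi \tag{2.1}$$

and

$$M\chi:=p(D)\chi-DQD\chi=0. \tag{2.2}$$

The maps $\psi\mapsto\chi=D\psi$ and $\chi\mapsto\phi=D\chi$ send solutions of (2.1) to solutions of (2.2), and those to solutions of (1.3). For $\nu\ne0$, nonzero constants solve neither (2.1) nor (2.2). Both maps are then isomorphisms of four-dimensional solution spaces. They commute with translation by $T$, so they identify the Bloch solutions.

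Let $M(\nu,\xi)$ denote $M$ on $L^2_\xi$. It has compact resolvent, and $M(\nu,\xi)^*=M(\bar\nu,\xi)$. For real $\nu$, its eigenvalues $\mu_1\le\mu_2\le\cdots$ are continuous in $(\nu,\xi)$ and $\omega$-periodic in $\xi$.

Let $\mathcal M(\nu)$ be the monodromy matrix of (1.3), and set
$$\mathcal E(\nu,\xi)=\det\big(\mathcal M(\nu)-e^{i\xi T}I\big).$$
This function is entire. For $\nu\ne0$ and real $\xi$, it vanishes exactly when $M(\nu,\xi)$ is not invertible, that is, when $ic\nu\in\Sigma_\xi$. Hence the zero set of $\mathcal E(\cdot,\xi)$ is symmetric under complex conjugation. Writing (1.3) as $(D-\nu)^2\phi=D^2(1+D^2)^{-1}Q\phi$ and taking norms shows that every zero satisfies

$$|\operatorname{Im}\nu|^2\le\|Q\|_\infty. \tag{2.3}$$

### The cnoidal profile

The remaining facts concern (1.2) and are not used in §3.

Let $H=D^2+1-Q$, so that $HQ'=0$. By (1.4), $0$ is the lower edge of the second gap of $H$. Thus the eigenvalues $E_j(\xi)$ of $H$ on $L^2_\xi$ satisfy

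$$E_2(\xi)\le E_2(0)=0<E_3(\xi). \tag{2.4}$$

In Weierstrass form, $Q(x)=1-12\wp(x+i\rho)$, where $\wp$ has periods $T$ and $2i\rho$. Every pair $T,\rho>0$ occurs. Comparing periods and principal parts gives

$$Q=h+W,\qquad W(x)=12\varkappa^2\sum_{n\in\mathbb Z}\operatorname{sech}^2\varkappa(x-nT),\qquad \varkappa=\frac{\pi}{2\rho}, \tag{2.5}$$

with a real constant $h$. For real $x$ we have $W(x)>0$, and $W(x+i\rho)<0$ away from the poles. The Fourier coefficients of $W$ are

$$\widehat W(t)=6\omega\frac{t}{\sinh\rho t}>0,\qquad t\in\omega\mathbb Z, \tag{2.6}$$

with the limiting value at $t=0$. This function of $t\in\mathbb R$ is even and strictly log-concave, since $(\log\widehat W)''=\rho^2/\sinh^2\rho t-1/t^2<0$.

Finally, $W''+(h-1)W+\frac12W^2$ is constant. Its Fourier coefficient at $\omega$ gives $(1+\omega^2-h)\widehat W(\omega)=\frac12\widehat{W^2}(\omega)>0$. Hence

$$h<1+\omega^2. \tag{2.7}$$

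## 3. High frequencies

**Lemma 3.** *Fix $\Gamma>0$. For $|\operatorname{Im}\nu|\le\Gamma$ and $|\nu|$ large, $\mathcal E$ is a nonvanishing holomorphic multiple of*

$$\det\Big(Y(1-\nu^{-2})-e^{-i(\nu-\xi)T}I+O(|\nu|^{-3})\Big), \tag{3.1}$$

*and hence of*

$$F(\nu,\xi)=2\cos\big((\nu-\xi)T\big)-\Delta(1-\nu^{-2})+O(|\nu|^{-3}). \tag{3.2}$$

*The errors are holomorphic in $\nu$ and uniform in real $\xi$.*

*Proof.* Put $g=Q\phi-(D-\nu)^2\phi$, so that (1.3) reads $g-g''=Q\phi$. For $X_1=(\phi,\phi'-i\nu\phi)$ and $X_2=(g,g')$ we obtain
$$X_1'=(i\nu+\mathsf A)X_1+\mathsf BX_2,\qquad X_2'=\mathsf CX_1+\mathsf EX_2,$$
where
$$\mathsf A=\begin{pmatrix}0&1\\-Q&0\end{pmatrix},\quad \mathsf B=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \mathsf C=-Q\mathsf B,\quad \mathsf E=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The substitution with matrix $\begin{pmatrix}I&\tilde S\\S&I\end{pmatrix}$ makes this system block diagonal, with blocks $i\nu+\mathsf A+\mathsf BS$ and $\mathsf E+\mathsf C\tilde S$, provided that
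$$i\nu S=\mathsf C+\mathsf ES-S\mathsf A-S\mathsf BS-S',\qquad i\nu\tilde S=-\mathsf B-\mathsf A\tilde S+\tilde S\mathsf E+\tilde S\mathsf C\tilde S+\tilde S'.$$
Matching powers solves both equations up to $O(|\nu|^{-3})$ by polynomials of degree three in $(i\nu)^{-1}$, with smooth $T$-periodic coefficients and no constant term.

The first two coefficients of $S$ are $\mathsf C$ and $\mathsf{EC}-\mathsf{CA}-\mathsf C'$. Since $\mathsf B^2=0$ and $\mathsf{BEB}=\mathsf B$, we get $\mathsf BS=\nu^{-2}Q\mathsf B+O(|\nu|^{-3})$. This replaces $Q$ by $(1-\nu^{-2})Q$ in $\mathsf A$.

Both diagonal propagators are uniformly bounded on $[0,T]$. By Duhamel's formula, $\mathcal M(\nu)$ is conjugate to
$$\operatorname{diag}\Big(e^{i\nu T}Y(1-\nu^{-2}),\ e^{T\mathsf E}+O(|\nu|^{-1})\Big)+O(|\nu|^{-3}).$$
The eigenvalues $e^{\pm T}$ of $e^{T\mathsf E}$ are off the unit circle. Taking a Schur complement gives (3.1), and $\det Y=1$ gives (3.2). ∎

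**Proof of Theorem 2.** Let $F_0=2\cos((\nu-\xi)T)-\Delta(1)$. It has two zeros per period $\omega$, counted with multiplicity. Take $\Gamma$ large. By (2.3), Lemma 3 and Rouché's theorem, the large zeros of $\mathcal E$ correspond to those of $F_0$, with multiplicity. Corresponding zeros are at distance $o(1)$, uniformly in $\xi$. In particular, $\Sigma_\xi$ is unbounded.

We shall use that a zero of $\mathcal E$ which is alone in a disc centered on $\mathbb R$ is real, by conjugation symmetry.

*Case $|\Delta(1)|\ne2$.* The zeros of $F_0$ are simple, so the distance above is $O(|\nu|^{-2})$. If $|\Delta(1)|>2$, they have imaginary parts $\pm\sigma$, which gives (a). If $|\Delta(1)|<2$, they are real, and so are the large zeros of $\mathcal E$.

In the remaining cases $\Delta(1)=2\epsilon$ with $\epsilon=\pm1$. We must locate the two zeros of $\mathcal E$ near each large real double zero $\nu_0$ of $F_0$. Every nonzero real periodic or antiperiodic solution of $y''+Qy=0$ satisfies

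$$\int_0^TQy^2=\int_0^Ty'^2>0, \tag{3.3}$$

because $Q\not\equiv0$.

*Edge of a gap.* Let $\tilde\Delta(\theta,e)$ be the discriminant of $y''+(\theta Q+e)y=0$. By Floquet theory [12], $\epsilon\,\partial_e\tilde\Delta(1,0)$ is positive at a lower edge and negative at an upper edge. The simple periodic or antiperiodic eigenvalue $e(\theta)$ of $-\partial_x^2-\theta Q$ with $e(1)=0$ has $e'(1)<0$, by (3.3). Differentiating $\tilde\Delta(\theta,e(\theta))=2\epsilon$ shows that $\epsilon\Delta'(1)$ is also positive at a lower edge and negative at an upper edge.

With $\nu=\nu_0+z/\nu_0$, we have, locally uniformly in $z$,
$$\epsilon\nu_0^2F=\epsilon\Delta'(1)-T^2z^2+O(|\nu_0|^{-1}).$$
The two zeros are therefore at $z=\pm\sqrt{\epsilon\Delta'(1)}/T+O(|\nu_0|^{-1})$. At an upper edge this gives (b). At a lower edge each zero is alone in a disc centered on $\mathbb R$, so both are real.

*Closed gap.* Here $Y(1)=\epsilon I$. Let $y_1,y_2$ be the standard fundamental solutions. Variation of constants gives $Y'(1)=\epsilon G$, where
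$$G=\int_0^TQ\begin{pmatrix}y_1y_2&y_2^2\\-y_1^2&-y_1y_2\end{pmatrix}dx.$$
We have $\operatorname{tr}G=0$. Since (3.3) applies to every nonzero real combination of $y_1$ and $y_2$, also $\det G>0$.

With $\nu=\nu_0+z/\nu_0^2$, the determinant (3.1) multiplied by $\nu_0^4$ equals $\det G-T^2z^2+O(|\nu_0|^{-1})$. The limit has two distinct real roots, so both zeros are real. This completes (c). ∎

## 4. The second and third eigenvalues never vanish together

From now on $Q$ is given by (1.2).

**Proposition 4.** *There are no $\nu>0$ and $\xi\in\mathbb R$ with $\mu_2(\nu,\xi)=\mu_3(\nu,\xi)=0$.*

Suppose that there are. Then $\dim\ker M(\nu,\xi)\ge2$, and $M(\nu,\xi)$ has at most one negative eigenvalue. We derive a contradiction in five steps.

### Step 1. One Bloch solution is single-valued around a pole

Use the complex variable $z=x-i\rho$, in which $Q=1-12\wp(z)$. Let
$$S_\pm=\{0<\pm\operatorname{Im}z<2\rho\},\qquad \Omega_R=S_-\cup(0,T)\cup S_+,\qquad \Omega_L=-\Omega_R .$$
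Let $\mathcal V$ be the four-dimensional space of solutions of (2.2) in $S_-$. Each $f\in\mathcal V$ has continuations $f^R$ and $f^L$ to the simply connected domains $\Omega_R$ and $\Omega_L$. Put
$$\mathcal V_0=\{f\in\mathcal V: f^R=f^L\text{ in }S_+\}.$$

The point $z=0$ is a regular singular point of (2.1). The indicial polynomial is $j(j-1)\big((j-2)(j-3)-12\big)$, with roots $-1,0,1,6$. The Frobenius solution with the largest exponent is holomorphic at $0$. Its derivative shows that $\mathcal V_0\ne\{0\}$.

Let $M^t=p(-D)-DQD$ be the formal transpose of $M$. Let $[f,g]$ be the Lagrange concomitant, defined by
$$gMf-fM^tg=\tfrac{d}{dz}[f,g].$$
It is a nondegenerate bilinear form in the 3-jets of $f$ and $g$, with $T$-periodic coefficients.

Write $g^\vee(z)=g(-z)$. Since $\wp$ is even, $M^tg^\vee=(Mg)^\vee$. It follows that

$$[f,g](-z)=[g^\vee,f^\vee](z), \tag{4.1}$$

because the two sides are bilinear differential expressions with the same derivative for all $f,g$.

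For $f,g\in\mathcal V$, the function $B(f,g)=[f^R,(g^L)^\vee]$ is constant on $\Omega_R$. By (4.1), $B(g,f)=[f^L,(g^R)^\vee]$ on $\Omega_L$. Evaluating both in $S_-$ gives

$$B(f,g)-B(g,f)=[f,(g^L-g^R)^\vee]. \tag{4.2}$$

So the alternating form (4.2) has radical $\mathcal V_0$. Its rank is even and less than four, hence at most two.

If $f$ and $g$ are $\xi$-Bloch, then $g^R(z+T)=e^{i\xi T}g^L(z)$. In $S_-$ this gives
$$(g^L)^\vee(z+T)=e^{-i\xi T}(g^R)^\vee(z),\qquad\text{so}\qquad [f,(g^L)^\vee](z+T)=[f,(g^R)^\vee](z).$$
Thus (4.2) vanishes on $\ker M(\nu,\xi)$.

For an alternating form of rank at most two, every isotropic subspace of dimension at least two meets the radical nontrivially. Hence $\mathcal V_0$ contains a nonzero $\xi$-Bloch solution $\chi$.

Let $\psi$ be the corresponding solution of (2.1). In $S_+$, the difference $\psi^R-\psi^L$ is a constant solution, so it is zero. Therefore $\psi$ is single-valued around $0$, and it has at worst a simple pole there.

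### Step 2. Moment identities

With $\phi=D^2\psi$, equation (2.1) reads

$$\big((D-\nu)^2+12\wp\big)\phi=w,\qquad w=\nu(2D-\nu)\psi. \tag{4.3}$$

Recall that $\wp=z^{-2}+O(z^2)$. We have $\phi=Cz^{-3}+O(1)$, and the coefficient of $z^{-4}$ in (4.3) gives $\nu C=0$. So $\psi$ is holomorphic at $0$. By the Bloch property, it is holomorphic in the whole strip $|\operatorname{Im}z|<2\rho$. Equation (4.3) now forces $\phi=O(z^2)$.

Write $e^{-i\nu z}\phi=\sum_{n\ge2}\alpha_nz^n$ and $e^{-i\nu z}w=\sum_{n\ge0}\beta_nz^n$. The coefficients of $z^0$ and $z^2$ in $(-\partial_z^2+12\wp)(e^{-i\nu z}\phi)=e^{-i\nu z}w$ give
$$10\alpha_2=\beta_0,\qquad \beta_2=0.$$

Let $I_j=(D^j\psi)(0)$, so that $I_2=I_3=0$. The condition $\beta_2=0$ says that $(D-\nu)^2(2D-\nu)\psi$ vanishes at $0$, which means $4I_1=\nu I_0$. Then $\beta_0=-\nu^2I_0/2$ and $I_4=-2\alpha_2=\nu^2I_0/10$. In summary,

$$I_1=\frac\nu4I_0,\qquad I_2=I_3=0,\qquad I_4=\frac{\nu^2}{10}I_0. \tag{4.4}$$

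Expand $\psi(z)=\sum_{k\in\Lambda}\psi_ke^{ikz}$. The coefficients are $O(e^{-\tau|k|})$ for every $\tau<2\rho$, which justifies all the sums below. We have
$$I_j=\sum_kk^j\psi_k,\qquad \phi_k=k^2\psi_k.$$
The function $\overline{\psi(-\bar z)}$ is also a holomorphic $\xi$-Bloch solution in the strip, with coefficients $\overline{\psi_k}$. So we may assume that all $\psi_k$ are real.

Put $d(k)=p(k)-hk^2$. Both functions $\psi(x\mp i\rho)$ solve (2.1) on the real $x$-axis. Hence

$$d(k)\psi_ke^{\pm\rho k}=\sum_{l\in\Lambda}\widehat W(k-l)\,\phi_le^{\pm\rho l}. \tag{4.5}$$

### Step 3. Signs of the coefficients

We claim that there is $k_*\in\Lambda\setminus\{0\}$ such that, after possibly replacing $\psi$ by $-\psi$,

$$d(k_*)<0,\quad \psi_{k_*}<0,\qquad\text{and}\qquad d(k)>0,\quad\psi_k\ge0\quad\text{for }k\ne k_*. \tag{4.6}$$

On the real $z$-axis, $d(D)\psi=W(z+i\rho)\phi$, and $\phi\not\equiv0$ vanishes to second order at the poles. Therefore
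$$\sum_kd(k)k^2\psi_k^2=\frac1T\int_0^TW(z+i\rho)|\phi(z)|^2dz<0.$$
So $d(k_*)<0$ for some $k_*\ne0$.

On the real $x$-axis, $\langle M\chi,\chi\rangle=\sum d(k)|\chi_k|^2-\langle WD\chi,D\chi\rangle$ with $W>0$. Note that $d(0)=\nu^2>0$. If $d(k)\le0$ at a second lattice point, $M$ would be negative definite on the span of $e^{ikx}$ and $e^{ik_*x}$, which is impossible. This proves the claims about $d$.

Next, for real sequences $f$ on $\Lambda\setminus\{0\}$ with $\sum k^2f_k^2<\infty$, set
$$\mathfrak q(f)=\sum_k\frac{d(k)}{k^2}f_k^2-\sum_{k,l}\widehat W(k-l)f_kf_l.$$
This is the quadratic form of $M$ at $\chi_k=f_k/k$, so it has at most one negative direction. The unit sequence $e$ supported at $k_*$ has $\mathfrak q(e)<-\widehat W(0)$.

Suppose $f_{k_*}=0$, and let $\beta(f)=\sum_k\widehat W(k-k_*)f_k$. The form $\mathfrak q$ is nonnegative on the $\mathfrak q$-orthogonal complement of $e$. This gives $\mathfrak q(f)+\beta(f)^2/|\mathfrak q(e)|\ge0$, and hence

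$$\mathfrak q_*(f):=\mathfrak q(f)+\frac{\beta(f)^2}{\widehat W(0)}=\sum_k\frac{d(k)}{k^2}f_k^2-\sum_{k,l}G_{kl}f_kf_l\ \ge0, \tag{4.7}$$

where
$$G_{kl}=\widehat W(k-l)-\frac{\widehat W(k-k_*)\widehat W(k_*-l)}{\widehat W(0)}.$$

Let $\epsilon_k=\operatorname{sgn}(k-k_*)$. For $k,l\ne k_*$, the pairs $\{0,\,k-l\}$ and $\{k-k_*,\,k_*-l\}$ have the same sum. The first pair lies strictly between the members of the second if $\epsilon_k=\epsilon_l$. Otherwise the second lies strictly between the members of the first. Strict log-concavity of $\widehat W$ therefore gives
$$\epsilon_k\epsilon_lG_{kl}>0.$$

Now take $f_k=\phi_k\sinh\rho(k-k_*)$. By (4.5),
$$\frac{d(k)}{k^2}f_k=\sum_l\widehat W(k-l)f_l\qquad(k\ne0).$$
Hence $\mathfrak q(f)=0$. The equation at $k=k_*$ gives $\beta(f)=0$. So $\mathfrak q_*(f)=0$.

Apply (4.7) to $\tilde f_k=\epsilon_k|f_k|$:
$$0\le\mathfrak q_*(\tilde f)-\mathfrak q_*(f)=-\sum_{k,l\ne k_*}|G_{kl}|\big(|f_kf_l|-\epsilon_kf_k\,\epsilon_lf_l\big).$$
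Every term of the sum is nonnegative, so every term vanishes. Thus no two of the numbers $\epsilon_kf_k$ have opposite signs, and we may assume $\phi_k\ge0$ for all $k\ne k_*$. Since $\sum\phi_k=I_2=0$ and $\phi\not\equiv0$, we get $\phi_{k_*}<0$.

It remains to treat $\psi_0$ when $0\in\Lambda$. Define
$$K(t)=t\coth\rho t.$$
This function is positive and even. It is strictly convex, since $K''=2\rho(\rho t\coth\rho t-1)/\sinh^2\rho t$.

Averaging the two equations (4.5) at $k=0$ gives $\nu^2\psi_0=6\omega\sum_lK(l)\phi_l$. Since $I_2=I_3=0$, we may subtract from $K$ its tangent line at $k_*$. All terms are then nonnegative, so $\psi_0\ge0$. This proves (4.6).

As a consequence, $I_4=\sum_k(k-k_*)^2\phi_k>0$. By (4.4), $I_0>0$.

### Step 4. The position of $k_*$

Let $b=k_*-\omega$ and $b'=k_*+\omega$. We claim that

$$\nu/4<b<\nu. \tag{4.8}$$

The function

$$P(k)=\frac{p(k)}{k^2}=(k-\nu)^2+\Big(1-\frac\nu k\Big)^2 \tag{4.9}$$

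decreases on $(0,\nu]$ and increases on $[\nu,\infty)$. By (4.6), $P(k_*)<h<P(k)$ for every other nonzero $k\in\Lambda$. Hence $b<\nu$.

If $k_*>0$, the same reasoning gives $b'>\nu$. If $k_*<0$, then (2.7) gives
$$(k_*-\nu)^2+1<P(k_*)<h<1+\omega^2,$$
and again $b'>\nu$.

By (4.6), every term of $\sum_k(k-b)(k-b')\psi_k$ is nonnegative, and the term at $k_*$ is positive. By (4.4), the sum equals $I_0\big(bb'-\frac\nu4(b+b')\big)$. Thus $(b-\nu/4)(b'-\nu/4)>\nu^2/16$, which proves (4.8).

### Step 5. The contradiction

The function $\zeta=e^{ibx}Q'(x)$ is $\xi$-Bloch, with Fourier coefficients $i(k-b)\widehat W(k-b)$. Since $HQ'=0$, it satisfies $Q\zeta=(1+(D-b)^2)\zeta$. Pairing $\zeta$ with equation (2.1) for $\psi(x\mp i\rho)$ gives

$$\sum_k\psi_ke^{\pm\rho k}R(k)(k-b)\widehat W(k-b)=0, \tag{4.10}$$

where
$$R(k)=k^2\big(1+(k-b)^2\big)-p(k)=\nu(2k-\nu)+(\nu-b)k^2(2k-\nu-b).$$

For functions $g(t)$ of polynomial growth, define
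$$J(g)=\sum_k\psi_kR(k)(k-b)\,g(k-b).$$
Multiply (4.10) by $e^{\mp\rho b}$, then add and subtract the two identities. By (2.6),

$$J(K)=0,\qquad J(t)=0. \tag{4.11}$$

The quartic $R(k)(k-b)$ has constant coefficient $\nu^2b$, linear coefficient $-\nu^2-2\nu b$, and leading coefficient $2(\nu-b)$. So (4.4) and (4.8) give

$$J(1)=\nu^2I_0\Big(b-\frac{\nu+2b}4+\frac{\nu-b}5\Big)=\frac{\nu^2I_0}{20}(6b-\nu)>0. \tag{4.12}$$

Since $0<b<\nu$, we have $R(k)<0$ for $k\le\nu/2$ and $R(k)>0$ for $k\ge(\nu+b)/2$. Between these points,
$$R(k)/k^2=1-(1-\nu/k)^2+(\nu-b)(2k-\nu-b)$$
is strictly increasing. Thus $R$ has a single real zero $k_1$, and $R(k)$ has the sign of $k-k_1$.

Let $\ell$ be the affine function that agrees with $K$ at $t_1=k_1-b$ and at $\omega$. If $t_1=\omega$, take the tangent line. By convexity, $K(t)-\ell(t)$ has the sign of $(t-t_1)(t-\omega)$. Therefore $R(k)(k-b)\,(K-\ell)(k-b)$ has the sign of
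$$(k-k_1)^2(k-b)(k-k_*).$$
This vanishes at $k_*$. It is nonnegative on $\Lambda$, because $b$ and $k_*$ are adjacent lattice points. By (4.6),
$$J(K-\ell)\ge0.$$

On the other hand, $\ell(0)>0$. If $t_1\le0$, convexity gives $\ell(0)\ge K(0)>0$. If $t_1>0$, then $\ell(t)/t=\ell(0)/t+\text{const}$ interpolates $\coth\rho t$ at $t_1$ and $\omega$, to first order if they coincide. Since $\coth\rho t$ has negative derivative, again $\ell(0)>0$.

Now (4.11) and (4.12) give $J(K-\ell)=-\ell(0)J(1)<0$. This contradiction proves Proposition 4. ∎

## 5. Low frequencies

**Proposition 5.** *There is $\varepsilon_0>0$ such that $\mu_3(\nu,\xi)>0$ for $0<\nu<\varepsilon_0$ and all $\xi$.*

We first need some identities for the profile. Write $\langle f\rangle$ for the mean of $f$, and let $\Pi f=f-\langle f\rangle$. Put
$$U=\Pi Q,\qquad r=1-\langle Q\rangle,\qquad V=\langle U^2\rangle,\qquad A=\langle U'^2\rangle.$$
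Then $H=-\partial_x^2+r-U$, and

$$U''=rU-\tfrac12(U^2-V),\qquad U'^2=rU^2-\tfrac13U^3+VU+\text{const}. \tag{5.1}$$

Let $H_0=\Pi H\Pi$, acting on $T$-periodic functions of mean zero. From (5.1),

$$H_0U'=0,\qquad H_0U=U''-rU=-\tfrac12\Pi(U^2),\qquad H_0U''=\Pi(U'^2). \tag{5.2}$$

By (2.6), $\langle U^3\rangle>0$, so $\langle H_0U,U\rangle<0$. By min–max and (2.4), the second eigenvalue of $H_0$ is nonnegative and the third is positive. Hence $0$ is the second eigenvalue of $H_0$, and it is simple, with eigenfunction $U'$.

Now vary $\rho\in(0,\infty)$ with $T$ fixed. Differentiating (5.1) gives $H_0\partial_\rho U=-(\partial_\rho r)U$. Since $\partial_\rho U$ is even and nonzero, $\partial_\rho r\ne0$.

Let $q=e^{-\rho\omega}$. Formula (2.6) and the Fourier coefficient of (5.1) at $\omega$ give convergent expansions near $q=0$:

$$r=-\omega^2+24\omega^2q^2+O(q^4),\qquad V=288\omega^4q^2+O(q^4). \tag{5.3}$$

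Thus $\partial_\rho r<0$ for all $\rho$, and we may use $r$ as the parameter. It ranges over an interval with left endpoint $-\omega^2$.

A dot denotes $d/dr$. Put
$$s=\tfrac12\dot V=\langle U\dot U\rangle.$$
By (2.6), $\partial_\rho V<0$, so $s>0$. Differentiating (5.1) gives

$$H\dot U=-U-s,\qquad H_0\dot U=-U. \tag{5.4}$$

**Lemma 6.** *We have $5A=V(s+r)$ and $4s(s+3r)>9V$.*

*Proof.* Pair the identities (5.2) with $U$ and $\dot U$, and use (5.4). This gives

$$\tfrac12\langle U^3\rangle=A+rV,\qquad\langle\dot UU^2\rangle=2V,\qquad\langle\dot UU'^2\rangle=A,\qquad\dot A=2V-2rs. \tag{5.5}$$

From $HU'=0$ and (5.4),
$$U'\dot U'-U''\dot U=\tfrac12U^2+sU+\text{const}.$$
Multiply by $U$, average, and integrate by parts:
$$-\big\langle\dot U(U'^2+2UU'')\big\rangle=A+rV+sV.$$
By (5.1), $2UU''=3U'^2-rU^2-2VU+\text{const}$. By (5.5), the left side is therefore $-4A+2rV+2sV$. This proves $5A=V(s+r)$.

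Let $\Xi=4s(s+3r)-9V$. Differentiating $5A=V(s+r)$ and using (5.5) gives $V\dot s=2s^2-\Xi$. Also $\dot\Xi=(8s+12r)\dot s-6s$. At any zero of $\Xi$, therefore,
$$\dot\Xi=\frac{2s}V(4s^2+6V)>0.$$
By (5.3), as $r\downarrow-\omega^2$ we have $s\to6\omega^2$ and $\Xi\to72\omega^4>0$. So $\Xi$ cannot have a first zero, and it is positive throughout. ∎

**Proof of Proposition 5.** If $\xi\notin\omega\mathbb Z$, then $D$ is invertible on $L^2_\xi$ and $M(0,\xi)=DHD$. So $\mu_3(0,\xi)>0$ by (2.4). By continuity, periodicity and compactness, it suffices to prove $\mu_3(\nu,\xi)>0$ for small $(\nu,\xi)\ne(0,0)$.

Restrict the quadratic form of $M$ to the codimension-one subspace on which the coefficient of $e^{i\xi x}$ vanishes. There we can write $D\chi=e^{i\xi x}g$, with $g$ periodic of mean zero. The form becomes $\langle\mathcal Ng,g\rangle$, where
$$\mathcal N=\Pi\big(P(D+\xi)-Q\big)\Pi$$
and $P$ is given by (4.9). If the second eigenvalue $\kappa$ of $\mathcal N$ is positive, then $M$ is positive definite on a subspace of codimension two, so $\mu_3>0$. It remains to show that $\kappa>0$.

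Put $\delta=\xi-\nu$. The family $\mathcal N$ is analytic near $(\delta,\nu)=(0,0)$, and
$$\mathcal N=H_0+2(\delta D-\nu D^{-1})+\delta^2+(2\nu\delta+3\nu^2)D^{-2}+O(|\delta|^3+|\nu|^3).$$
The first-order term maps the null vector $DU$ of $H_0$ to $2f$, where $f=-\delta U''-\nu U$. This function is even, hence orthogonal to $DU$. Second-order perturbation theory for a simple eigenvalue gives
$$A\kappa=\delta^2A+(2\nu\delta+3\nu^2)V-4\langle H_0^{-1}f,f\rangle+O(|\delta|^3+|\nu|^3),$$
where $H_0$ is inverted on even functions.

Let $\eta=\nu+r\delta$. By (5.2) and (5.4), $f=H_0(-\delta U+\eta\dot U)$. Hence
$$\langle H_0^{-1}f,f\rangle=-\delta^2(A+rV)+2\delta\eta V-\eta^2s.$$
Substituting and using $5A=V(s+r)$, we obtain
$$A\kappa=\Big[V(s+3r)\delta^2-6V\delta\eta+4s\eta^2\Big]+3V\nu^2+O(|\delta|^3+|\nu|^3).$$
Since $s>0$ and $4s(s+3r)>9V$, the bracket is positive definite in $(\delta,\eta)$. The map $(\nu,\xi)\mapsto(\delta,\eta)$ is a linear isomorphism. Thus $\kappa>0$ for small $(\nu,\xi)\ne(0,0)$. ∎

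## 6. Proof of Theorem 1

### Spectral instability

We first show that

$$\mu_2(\nu,\xi)<0\quad\text{for all large }\nu,\text{ uniformly in }\xi. \tag{6.1}$$

Take $\chi=e^{i\nu x}g$, with $g$ in the span of the first two eigenfunctions of $H$ on $L^2_{\xi-\nu}$. On this span $\|g\|_{H^2}\le C\|g\|$, uniformly in $\xi-\nu$. By (2.4), for $\nu\ge1$,
$$\langle M\chi,\chi\rangle=\nu^2\langle(H-1)g,g\rangle+O(\nu)\|g\|^2\le(-\nu^2+C'\nu)\|g\|^2.$$
This proves (6.1).

Suppose that $\Sigma^u$ is bounded and does not accumulate at any nonzero imaginary point. By conjugation symmetry, the following then hold for the zeros of $\mathcal E(\cdot,\xi)$, uniformly in real $\xi$:

- all sufficiently large zeros are real;
- every $\nu_0>0$ has a complex neighborhood in which all zeros are real.

Let $Z=\{(\nu,\xi)\in(0,\infty)\times\mathbb R:\mathcal E(\nu,\xi)=0\}$. At each point of $Z$, some $\mu_j$ vanishes. By Proposition 4,
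$$Z_+:=Z\cap\{\mu_3\le0\}=Z\cap\{\mu_2<0\}.$$
So $Z_+$ is both closed and open in $Z$. By Proposition 5, it lies in $\{\nu\ge\varepsilon_0\}$. By (6.1), it contains every point of $Z$ with $\nu$ large.

Choose $L_0\in\mathbb R$ that is not the real part of a zero of $2\cos(\nu T)-\Delta(1)$. Put $L=L_0+j\omega$ with $j$ a large integer. By Lemma 3, $\mathcal E(L+\xi,\xi)\ne0$ for $0\le\xi\le\omega$. For such $\xi$, let $n(\xi)$ be the number of zeros $\nu$ of $\mathcal E(\cdot,\xi)$, counted with multiplicity, for which
$$(\nu,\xi)\in Z_+\qquad\text{and}\qquad\nu<L+\xi.$$

The function $n$ is locally constant. To see this, fix $\xi_0$ and surround the finitely many zeros in $[\varepsilon_0,L+\xi_0]$ by small disjoint discs. For $\xi$ near $\xi_0$, these discs contain all zeros in $[\varepsilon_0,L+\xi]$. By Rouché's theorem, the number of zeros in each disc is unchanged. These zeros are real by assumption. Since $Z_+$ is open and closed in $Z$, they belong to $Z_+$ exactly when the center does. It follows that $n(\omega)=n(0)$.

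But $\mathcal E$ and $Z_+$ are $\omega$-periodic in $\xi$. Hence $n(\omega)-n(0)$ is the number of zeros of $\mathcal E(\cdot,0)$ in $(L,L+\omega)$. By (2.3), Lemma 3 and Rouché's theorem, exactly two zeros have real part in this interval, and they are real by assumption. So $n(\omega)-n(0)=2$. This contradiction proves part 1.

### Nonlinear instability

By Rouché's theorem, the set of $\xi$ for which $\Sigma_\xi$ meets $\{\operatorname{Re}\lambda>0\}$ is open. By part 1 it is nonempty, so it meets $(\omega/N)\mathbb Z$ for every large $N$. If $\Sigma^u$ is unbounded, we are in case (a) or (b) of Theorem 2, and this set contains $\xi=0$.

For each $N$ in the statement, we thus have an $NT$-periodic Bloch solution $\phi$ of (1.3) with $\operatorname{Re}\lambda>0$. Integrating (1.3) over $[0,NT]$ shows that $\phi$ has mean zero.

Write (1.1) as
$$v_{tt}=\partial_x^2(1-\partial_x^2)^{-1}(v+v^2).$$
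This is a smooth ordinary differential equation for $(v,v_t)$ in the closed affine subspace of $H^1(\mathbb R/NT\mathbb Z)^2$ on which $v-u$ and $v_t$ have mean zero. The translates of $z_0=(u,-cu')$ form a periodic orbit $\mathcal O$ of period $T/|c|$. The linearized solution $e^{\lambda t}\phi(x-ct)$ gives a Floquet multiplier of modulus $e^{T\operatorname{Re}\lambda/|c|}>1$.

Take a hyperplane through $z_0$ transverse to $\mathcal O$, and let $\mathcal P$ be the smooth Poincaré map. Its derivative at $z_0$ is the linearized period map taken modulo the tangent line of $\mathcal O$. So it has the multiplier above as an eigenvalue.

A fixed point of a $C^2$ map of a Banach space is unstable if the derivative there has spectral radius greater than one [7, Theorem 5.1.5]. Hence, for some small $\varepsilon_1>0$, there are points arbitrarily near $z_0$ whose iterates under $\mathcal P$ leave the $\varepsilon_1$-ball about $z_0$.

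The first iterate outside this ball lies within $C\varepsilon_1$ of $z_0$. Near $z_0$ on the transverse hyperplane, the distance to $\mathcal O$ is comparable to the distance to $z_0$. That iterate is therefore at distance at least a fixed $\varepsilon>0$ from $\mathcal O$. This proves part 2. ∎

## References

1. J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, *Comm. Partial Differential Equations* 17 (1992), 1–22.
2. J. Angulo Pava, C. Banquet, J. D. Silva and F. Oliveira, The regularized Boussinesq equation: instability of periodic traveling waves, *J. Differential Equations* 254 (2013), 3994–4023.
3. F. M. Arscott, *Periodic Differential Equations*, Pergamon, 1964.
4. J. C. Bronski, V. M. Hur and S. L. Wester, Superharmonic instability for regularized long-wave models, arXiv:2105.15099 (2021). Numbering follows the arXiv version.
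5. J. Angulo Pava and F. Natali, Positivity properties of the Fourier transform and the stability of periodic travelling-wave solutions, *SIAM J. Math. Anal.* 40 (2008), 1123–1151.
6. B. Deconinck and O. Trichtchenko, High-frequency instabilities of small-amplitude solutions of Hamiltonian PDEs, arXiv:1505.03688.
7. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
8. M. A. Hoefer and A. Vainchtein, Whitham modulation equations for the regularized Boussinesq equation with cubic nonlinearity, arXiv:2605.12900 (2026).
9. V. M. Hur and A. K. Pandey, Modulational instability in nonlinear nonlocal equations of regularized long wave type, *Physica D* 325 (2016); arXiv:1510.04717.
10. E. L. Ince, Further investigations into the periodic Lamé functions, *Proc. Roy. Soc. Edinburgh* 60 (1940), 83–99.
11. R. Kollár and P. D. Miller, Graphical Krein signature theory and Evans–Krein functions, *SIAM Review* 56 (2014), 73–123.
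12. W. Magnus and S. Winkler, *Hill's Equation*, Interscience, 1966.
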